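\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{A.\arabic{lem}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Vb}{V^{\mathrm{ben}}}
\newcommand{\Vm}{V^{\mathrm{media}}}
\newcommand{\Vc}{V^{\mathrm{com}}}

\begin{document}
\title{Credible Dynamic Communication with\\ Multidimensional News Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An informed sender talks for $T$ periods, without commitment, to a receiver
who derives utility from changes in his beliefs. Duraj and He showed that with
two states, diminishing sensitivity can make such talk worthless. We find its
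long-horizon value for any finite number of states when news utility is
homogeneous of degree $\alpha\le1$. A sender who collects the news utility of
her messages attains the commitment growth rate $T^{1-\alpha/2}$ if and only
if every hyperplane of belief changes contains an enjoyable signal. The exact
constant is given by a curvature flow of the belief simplex. We then solve, to
leading order, the benevolent-sender game of Duraj and He with $d$ issues,
power gain-loss utility and loss aversion $\lambda$. Equilibrium welfare is
bounded if $\lambda\ge(d-1)^{1-\alpha}$. Otherwise it grows at the commitment
rate, with the same geometric constant. (For $\lambda>1$ this uses one public
lottery.) With many independent issues, cheap talk recovers almost all of the
commitment payoff.
\end{abstract}

\section{Introduction}

People who are waiting for a verdict often hear about it from someone who
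already knows it and cares how they feel. Here is an example.

Ben has applied for a grant, and his mentor knows the decision. Ben enjoys good
news more when it comes in small pieces, so she would like to encourage him a
little every day. But she would want to do this even if he has been rejected,
and so he cannot believe her. Now suppose Ben is waiting on three decisions: the
grant, a paper and a promotion. Each day, the mentor can name one of them as
looking worse. Ben lowers its probability by $2\epsilon$ and raises each of the
other two by $\epsilon$. If a change of size $z$ brings pleasure or pain of size
$\sqrt z$, he gains $2\sqrt\epsilon-\sqrt{2\epsilon}>0$ whichever decision she
names. Can remarks like these be believed, and how much are they worth over a
long wait?

The first half of the example is the credibility problem found by Duraj and He
(2024). In their two-state model, a receiver with diminishing sensitivity and
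no loss aversion gets the babbling payoff in every equilibrium, although the
sender shares his objective. This paper asks how much of the value of
information design survives without commitment in general. We give three
answers.

The first concerns a \emph{media sender}, who collects the news utility that her
own messages generate. The state space is any finite set, and news utility is
any H\"older continuous function of the belief change that is homogeneous of
degree $\alpha\in(0,1]$. If any signal is enjoyable, the commitment payoff has
order $T^{1-\alpha/2}$. Theorem~\ref{thm:main} gives a necessary and sufficient
condition for cheap talk to reach this order: for every statistic of the state,
there must be an enjoyable signal that leaves its expectation unchanged. The
theorem also gives the exact constant. Let the belief simplex shrink at a speed
determined by its curvature and by the receiver's preferences. The constant is
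a power of the time that the moving boundary takes to reach the prior. For the
surprise utility of Ely, Frankel and Kamenica (2015), credible surprise is
bounded with two states and is about $0.525\sqrt T$ with three equally likely
states.

The second answer concerns the \emph{benevolent sender} of Duraj and He, who also
cares about the receiver's reaction when the truth comes out. Her incentives
depend on the state. We give the receiver $d$ binary issues, power gain-loss
utility with exponent $\alpha<1$, and loss aversion $\lambda\ge1$.
Theorem~\ref{thm:ben} finds a sharp threshold. If $\lambda\ge(d-1)^{1-\alpha}$,
equilibrium welfare is bounded in the horizon. If $\lambda<(d-1)^{1-\alpha}$, it
has order $T^{1-\alpha/2}$, with the same constant as for the media sender. In
particular, the receiver who gains nothing from talk about one issue gains
without bound from talk about three.

Third, Theorem~\ref{thm:many} shows that for any degree of loss aversion, the
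long-horizon ratio of the best equilibrium payoff to the commitment payoff tends
to one as the number of independent issues grows.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:media} treats the
media sender and Section~\ref{sec:ben} the benevolent sender.
Section~\ref{sec:lit} discusses earlier work, including the ideas we take from
Lipnowski and Ravid (2020), Kohn and Serfaty (2006) and Larsson and Ruf (2021,
2024). Section~\ref{sec:conc} closes with the limits of the results. All proofs
are in the Appendix.

\section{Model}\label{sec:model}

\subsection{Timing of Events}

The state $\theta$ lies in a finite set $\Theta$ with $|\Theta|\ge2$. The prior
$\pi_0\in\Delta(\Theta)$ has full support. The sender learns $\theta$ in period
$0$. In each period $t=1,\dots,T$ she sends a message from a finite set $M$ with
$|M|\ge|\Theta|$, and the receiver forms a belief $\pi_t$. In period $T+1$ the
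state becomes public, so $\pi_{T+1}$ is the point mass $\delta_\theta$.

We allow public randomization: before any message, the players may observe a
finite lottery that is independent of the state. Our upper bounds hold with such
lotteries. Our equilibria use none, except in Section~\ref{sec:ben} when
$\lambda>1$.

\subsection{News Utility}

Let $Z=\{v\in\R^\Theta:\sum_\theta v(\theta)=0\}$ be the space of belief changes,
with the Euclidean norm. The receiver's payoff is
$\sum_{t=1}^{T+1}N(\pi_t-\pi_{t-1})$. We assume that for some $0<\alpha\le1$ and
$L<\infty$,
\begin{equation}\label{eq:N}
N(sv)=s^\alpha N(v)\quad(s\ge0),\qquad |N(v)-N(v')|\le L|v-v'|^\alpha .
\end{equation}
Diminishing sensitivity corresponds to $\alpha<1$. The function $N$ may take both
signs, and it may ignore some directions altogether. Throughout,
\[
\gamma:=1-\alpha/2 .
\]
There are two leading examples.

\paragraph{The $d$-issue model.} Let $\Theta=\{0,1\}^d$, where $\theta_k=1$ means
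that issue $k$ turns out well. Put $Av=\sum_\theta v(\theta)\theta$, so that
$A\pi\in[0,1]^d$ lists the success probabilities under $\pi$. For $0<\alpha<1$ and
$\lambda\ge1$, let
\[
N(v)=\sum_{k=1}^d\mu\big((Av)_k\big),\qquad
\mu(z)=\begin{cases}z^\alpha&z\ge0,\\-\lambda|z|^\alpha&z<0.\end{cases}
\]
News utility is added across dimensions of consumption, as in K\H{o}szegi and
Rabin (2009), and $\mu$ is the function of Tversky and Kahneman (1992). For $d=1$
this is the model of Duraj and He with power utility.

\paragraph{Surprise.} Let $N(v)=|v|^\alpha$. The case $\alpha=1$ is the baseline
surprise utility of Ely, Frankel and Kamenica (2015).

\subsection{Senders and Equilibrium}

The \emph{benevolent sender} has the receiver's payoff. The \emph{media sender}
has payoff $\sum_{t=1}^{T}N(\pi_t-\pi_{t-1})$, like an outlet that is paid for its
audience's enjoyment of the coverage before an event.

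An \emph{equilibrium} is a perfect Bayesian equilibrium: every type of sender acts
optimally after every history, and beliefs obey Bayes' rule where it applies.
Refinements of off-path beliefs do not matter here. Our upper bounds use none,
and in the equilibria we construct every history has positive probability.

Let $\Vb_T$ and $\Vm_T$ be the suprema of the two senders' ex-ante equilibrium
payoffs. Let $\Vc_T$ be the supremum of the receiver's expected payoff over all
information structures with finitely many signals. The media sender's commitment
value differs from $\Vc_T$ by a bounded amount.

\section{Credibility and the Geometry of Beliefs}\label{sec:media}

\subsection{Equilibrium Payoffs and Guarantees}

A \emph{split} is a random vector $\xi$ in $Z$ with finite support and mean zero.
A \emph{plan} is a finite tree of beliefs in which the change at each node is a
split. Its \emph{guarantee} is the smallest total news utility along any of its
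paths. The supremum $G_T(\pi)$ of the guarantees of $T$-period plans from $\pi$
satisfies $G_0=0$ and
\begin{equation}\label{eq:dp}
G_T(\pi)=\sup_{\xi:\ \pi+\xi\in\Delta(\Theta)}\ \min_{v\in\supp\xi}
\big[N(v)+G_{T-1}(\pi+v)\big].
\end{equation}

\begin{prop}\label{prop:guar}
$\Vm_T=G_T(\pi_0)$, and $\Vb_T\le G_T(\pi_0)+C$ for a constant $C$ that does not
depend on $T$.
\end{prop}

The equality is a dynamic form of the securability principle of Lipnowski and
Ravid (2020). With commitment, a plan is worth its average path. Without
commitment, it is worth its worst path, however unlikely that path is.

The proposition uses only that $N$ is continuous and $N(0)=0$. It already shows
why one dimension is special. If news utility is an increasing function of the
change in a single expectation, then every plan has a path along which that
expectation never rises. So $G_T=0$, for any number of states.

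\subsection{The Value of Long Communication}

\begin{defn}
$N$ satisfies the \emph{hyperplane condition} if for every nonzero $p\in Z$ there
is a split $\xi$ with $p\cdot\xi=0$ surely and $\E N(\xi)>0$.
\end{defn}

For $p\ne0$ and a symmetric matrix $X$ on $Z$, define
\[
H(p,X)=\sup\Big\{\E\big[N(\xi)+\tfrac12\xi^\top X\xi\big]:\ \xi\text{ a split with }
p\cdot\xi=0\Big\}\in[0,\infty].
\]

\begin{thm}\label{thm:main}
Let $N$ satisfy \eqref{eq:N}.
\begin{enumerate}
\item[(a)] If some split has $\E N(\xi)>0$, then $\Vc_T$ has exact order $T^\gamma$.
\item[(b)] If the hyperplane condition fails, then $\Vm_T=O(T^{1-\alpha})=o(T^\gamma)$.
\item[(c)] If the hyperplane condition holds, then
\[
\lim_{T\to\infty}T^{-\gamma}\,\Vm_T=w(\pi_0)>0,
\]
where $w$ is the unique solution on the interior of $\Delta(\Theta)$ of
\begin{equation}\label{eq:pde}
\gamma w=H(Dw,D^2w).
\end{equation}
\end{enumerate}
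\end{thm}

Solutions are meant in the viscosity sense. Definition~\ref{def:visc} in the
Appendix makes this precise, including the boundary condition.

To see why (c) holds, suppose $t$ periods remain and the continuation value is
about $t^\gamma w$. Belief changes have size $t^{-1/2}$. A step of that size
across the level sets of $w$ changes the continuation value by much more than one
period's news utility, so the sender would never take it in the unfavorable
direction. Credible news must therefore be almost tangent to the level sets. This
is the constraint $p\cdot\xi=0$.

It is less obvious why $H$ contains an expectation when \eqref{eq:dp} contains a
minimum. The reason is that the sender can tilt a tangent split very slightly.
Unpleasant messages then lead to beliefs from which there is more to talk about,
and pleasant messages to beliefs from which there is less. A tilt that is
negligible for today's utility makes her indifferent among all messages. Tilting
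is of no use where $Dw=0$, and the proof needs a separate argument there.

Equation \eqref{eq:pde} describes a moving surface. Put $\tau=w^{2/\alpha}$. At
points where $w$ is smooth and $Dw\ne0$, optimizing the scale of $\xi$ turns
\eqref{eq:pde} into
\[
\frac1{|D\tau|}=\inf\Big\{\tfrac12\,\E\,\mathrm{II}(\xi,\xi):\ \xi\text{ a tangent
split with }\E N(\xi)=1\Big\},
\]
where $\mathrm{II}=-D^2\tau/|D\tau|$ is the second fundamental form of the level
surface. Thus $\tau$ is the arrival time of a surface that moves inward at the
speed on the right.

\subsection{An Application to Surprise}

For surprise, this speed is half the smallest principal curvature. Larsson and
Ruf (2024) call the motion \emph{minimum curvature flow}. Its arrival time
$\tau(\pi)$ is the longest time for which a continuous martingale started at
$\pi$, with total quadratic variation $t$ at each time $t$, can be kept in the
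simplex with probability one.

\begin{cor}\label{cor:surprise}
Let $N(v)=|v|^\alpha$. With two states, $\Vm_T=O(T^{1-\alpha})$. With three or more
states, $\Vm_T\sim\tau(\pi_0)^{\alpha/2}\,T^\gamma$. For $\alpha=1$ and three equally
likely states,
\[
\Vm_T\sim\Big(\frac{\sqrt3}{2\boldsymbol\pi}\,T\Big)^{1/2}\approx0.525\sqrt T
\qquad(\boldsymbol\pi=3.14\ldots).
\]
\end{cor}

A commentator who covers a two-way race cannot credibly sustain many reversals.
With a third contestant, she can sustain a positive fraction of the surprise that
commitment would deliver.

\section{Diminishing Sensitivity and Credibility with Many Issues}\label{sec:ben}

\subsection{A Threshold in Loss Aversion}

We now turn to the benevolent sender in the $d$-issue model.

\begin{thm}\label{thm:ben}
Consider the $d$-issue model with any full-support prior.
\begin{enumerate}
\item[(a)] If $\lambda\ge(d-1)^{1-\alpha}$, then $\Vm_T=0$ and $\Vb_T$ is bounded in $T$.
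\item[(b)] If $\lambda<(d-1)^{1-\alpha}$, then the hyperplane condition holds and
\[
\lim_{T\to\infty}T^{-\gamma}\,\Vb_T=w(\pi_0)>0,
\]
with $w$ as in Theorem~\ref{thm:main}. For $\lambda=1$ the equilibria use no public
randomization. For $\lambda>1$ they use at most one public lottery on each path.
\end{enumerate}
\end{thm}

The threshold comes from the signal in the opening example. Lowering one
probability by $(d-1)\epsilon$ and raising the others by $\epsilon$ yields
\[
\epsilon^\alpha\big[(d-1)-\lambda(d-1)^\alpha\big],
\]
which is positive exactly in case (b). The signal separates gains and pools
losses, as Thaler (1985) recommends. Repeating it naively earns only order
$T^{1-\alpha}$, because the same issue might be named every time. The faster rate
comes from the tangent splits of Theorem~\ref{thm:main}.

The additional difficulty is the final revelation, which gives each type of
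sender her own reason to lie. The stakes are bounded, but equilibrium requires
exact indifference. We construct a closing phase of bounded length that gives each
type exactly the same payoff from every belief in a given compact set of
full-support beliefs. Before that phase, the benevolent sender then has the
incentives of a media sender. For $\lambda>1$, the construction starts from the
gradual good news equilibria of Duraj and He.

Loss aversion therefore has two roles. With one issue, Duraj and He show that it
can raise welfare by making good news believable. By part (a), such gains are
bounded. With three or more issues, enough loss aversion eliminates gains of order
$T^\gamma$.

\subsection{Recovering the Commitment Payoff}

\begin{thm}\label{thm:many}
Fix $0<\alpha<1$ and $\lambda\ge1$. Suppose the issues are independent and each turns
out well with probability $x_0\in(0,1)$. Then
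\[
\lim_{d\to\infty}\ \liminf_{T\to\infty}\ \frac{\Vb_T}{\Vc_T}=1 .
\]
\end{thm}

Credibility imposes one linear constraint on each period's news, and one
constraint costs little when there are many issues. The order of the limits
matters: a fixed number of issues gives a near-optimal equilibrium at all long
horizons.

\section{Related Literature}\label{sec:lit}

\subsection{News Utility and Surprise}

News utility is due to K\H{o}szegi and Rabin (2009). The closest paper is Duraj and
He (2024), from which we take the game and the indifference equation for false
hope. Their equilibrium results concern two states and general gain-loss
functions. Ours concern many states and homogeneous functions. Ely, Frankel and
Kamenica (2015) study surprise under commitment. The commitment rate in
Theorem~\ref{thm:main}(a) is elementary and serves only as a benchmark. Sharp
commitment asymptotics go back to Mertens and Zamir (1977). The ordinary
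differential equation used for Theorem~\ref{thm:many} is of the kind that
Backhoff-Veraguas and Zhang (2024) obtain for martingales that optimize a power of
volatility.

\subsection{Multidimensional Cheap Talk}

Chakraborty and Harbaugh (2007, 2010) show that comparisons across issues can make
static cheap talk credible. Jackson and Sonnenschein (2007) show that linking many
problems relaxes incentive constraints. Lipnowski and Ravid (2020) identify the
value of static cheap talk with state-independent payoffs as a quasiconcave
envelope, and our proof of the equality in Proposition~\ref{prop:guar} adapts their
argument. Theorem~\ref{thm:main} finds the limit when this operation is iterated and
each belief change is itself rewarded. Public lotteries can be viewed as the
jointly controlled lotteries of Aumann and Hart (2003).

\subsection{Games and Curvature Flows}

Kohn and Serfaty (2006) obtain motion by curvature from a game in which one player
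picks a direction and the other its sign. Soner and Touzi (2003) give stochastic
representations of such flows. Larsson and Ruf (2021, 2024) connect them to
martingale exit times, and the number $\sqrt3/(2\boldsymbol\pi)$ is theirs. In our
problem the steps have any size and distribution, and the reward may be negative or
degenerate. As a result, $H$ can be infinite and discontinuous, and we prove the
comparison principle that this requires. The convergence proof follows the method
of Barles and Souganidis (1991). We deal with the boundary by rescaling the domain,
as Larsson and Ruf do.

\section{Conclusion}\label{sec:conc}

Whether news can be both enjoyable and credible depends on the directions in which
beliefs can move. When news has one dimension, almost all of the long-horizon value
of information design requires commitment. Under the hyperplane condition, a media
sender keeps a positive share of it without commitment. So does a benevolent sender
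with enough issues, and her share tends to one as issues are added.

The results have limits. They describe leading-order payoffs under homogeneous news
utility. We prove the benevolent sender's lower bound only in the $d$-issue model,
and we do not know whether the public lottery can be removed when $\lambda>1$. The
number of issues needed is also sensitive to the parameters. It is three when
$\lambda=1$ and six when $(\alpha,\lambda)=(1/2,2)$, but more than 800 at the
estimates $(0.88,2.25)$ of Tversky and Kahneman.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Aumann, R. and S. Hart (2003): ``Long Cheap Talk,'' \emph{Econometrica} 71.

Backhoff-Veraguas, J. and X. Zhang (2024): ``Specific Wasserstein Divergence between
Continuous Martingales,'' arXiv:2404.19672.

Barles, G. and P. Souganidis (1991): ``Convergence of Approximation Schemes for Fully
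Nonlinear Second Order Equations,'' \emph{Asymptotic Analysis} 4.

Chakraborty, A. and R. Harbaugh (2007): ``Comparative Cheap Talk,'' \emph{Journal of
Economic Theory} 132.

Chakraborty, A. and R. Harbaugh (2010): ``Persuasion by Cheap Talk,'' \emph{American
Economic Review} 100.

Crandall, M., H. Ishii and P.-L. Lions (1992): ``User's Guide to Viscosity Solutions of
Second Order Partial Differential Equations,'' \emph{Bulletin of the AMS} 27.

Duraj, J. and K. He (2024): ``Dynamic Information Preference and Communication with
Diminishing Sensitivity over News,'' \emph{Theoretical Economics} 19, 1057--1086.
Circulated as ``Dynamic Information Design with Diminishing Sensitivity Over News,''
arXiv:1908.00084.

Ely, J., A. Frankel and E. Kamenica (2015): ``Suspense and Surprise,'' \emph{Journal of
Political Economy} 123.

Jackson, M. and H. Sonnenschein (2007): ``Overcoming Incentive Constraints by Linking
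Decisions,'' \emph{Econometrica} 75.

Kohn, R. and S. Serfaty (2006): ``A Deterministic-Control-Based Approach to Motion by
Curvature,'' \emph{Communications on Pure and Applied Mathematics} 59.

K\H{o}szegi, B. and M. Rabin (2009): ``Reference-Dependent Consumption Plans,''
\emph{American Economic Review} 99.

Larsson, M. and J. Ruf (2021): ``Relative Arbitrage: Sharp Time Horizons and Motion by
Curvature,'' \emph{Mathematical Finance} 31; arXiv:2003.13601.

Larsson, M. and J. Ruf (2024): ``Minimum Curvature Flow and Martingale Exit Times,''
\emph{Electronic Journal of Probability} 29; arXiv:2003.13611.

Lipnowski, E. and D. Ravid (2020): ``Cheap Talk with Transparent Motives,''
\emph{Econometrica} 88.

Mertens, J.-F. and S. Zamir (1977): ``The Maximal Variation of a Bounded Martingale,''
\emph{Israel Journal of Mathematics} 27.

Soner, H. M. and N. Touzi (2003): ``A Stochastic Representation for Mean Curvature Type
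Geometric Flows,'' \emph{Annals of Probability} 31.

Thaler, R. (1985): ``Mental Accounting and Consumer Choice,'' \emph{Marketing Science} 4.

Tversky, A. and D. Kahneman (1992): ``Advances in Prospect Theory,'' \emph{Journal of
Risk and Uncertainty} 5.
\par\endgroup

\appendix
\begin{center}\textbf{\Large Appendix}\end{center}

\section{Proofs of the Main Results}

We use two operations on a split with values $v_i$ and probabilities $q_i$.
\emph{Pruning} keeps at most $|\Theta|$ of the values and reweights them to have mean
zero, which is possible by Carath\'eodory's theorem. \emph{Shortening} replaces each
$v_i$ by $s_iv_i$, with $0<s_i\le1$, and uses probabilities proportional to $q_i/s_i$.
Both operations preserve feasibility.

A plan with at most $|\Theta|$ branches at each node is induced by a strategy: at
belief $\pi$, type $\theta\in\supp\pi$ takes branch $i$ with probability
$q_i(\pi+v_i)(\theta)/\pi(\theta)$. Partition $M$ among the branches and mix uniformly
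within each cell, so that every history has positive probability. Suppose following
the plan is ex-ante optimal for each type. Then it is optimal at every history that
she reaches. Letting her play a best reply at the other histories changes no belief
and gives an equilibrium. The same applies when the plan includes public lotteries.

\subsection{Proof of Proposition \ref{prop:guar}}

\begin{proof}
Fix an equilibrium. Let $C_0=0$ for the media sender and
$C_0=2\max_{\pi,\pi'}|N(\pi'-\pi)|$ for the benevolent sender. Types can imitate one
another, so their optimal continuation payoffs at any history differ by at most $C_0$.

We claim that at an on-path history with belief $\pi$ and $t$ messages left, each type
in $\supp\pi$ has continuation payoff at most $G_t(\pi)+C_0|\supp\pi|$. This is clear for
$t=0$. For $t\ge1$, fix the outcome of the current public lottery. The on-path messages
generate a split. By \eqref{eq:dp}, one of them leads to a belief $\pi'$ with
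$N(\pi'-\pi)+G_{t-1}(\pi')\le G_t(\pi)$. This message is optimal for every type in
$\supp\pi'\subseteq\supp\pi$. By induction, these types get at most
$G_t(\pi)+C_0|\supp\pi'|$. Any other type in $\supp\pi$ gets at most $C_0$ more, and if
there is such a type then $|\supp\pi'|<|\supp\pi|$. Averaging over the lottery proves the
claim, and hence both upper bounds.

For the media sender, babbling gives $0$. Now take a plan with guarantee $g>0$ and prune
it. On each path, shorten the first step at which cumulative utility reaches $g$ so that
it equals $g$, and release no information afterwards. Every path then pays exactly $g$.
All types are indifferent among all strategies, so $g$ is an equilibrium payoff.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a) and (b)}

In this subsection and the next, we replace the simplex by any compact convex set $K$
with nonempty interior in a Euclidean space $Z$. The simplex is such a set after a
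translation. Define $G_T$ on $K$ by \eqref{eq:dp}, and let $D_K$ be the diameter of $K$.

\begin{lem}\label{lem:dual}
Let $f$ be a real function on a subspace $Y$. If $h=\sup\E f(\xi)$, over splits in $Y$, is
finite, then there is $\ell\in Y$ with $f(v)\le h+\ell\cdot v$ for all $v\in Y$.
\end{lem}

\begin{proof}
The function $\hat f(v)=\sup_\xi\E f(v+\xi)\ge f(v)$ is concave. It is finite because
$h=\hat f(0)\ge\frac12\hat f(v)+\frac12f(-v)$. Take a supergradient at $0$.
\end{proof}

\begin{proof}[Proof of (a) and (b)]
The increments $v_t$ of any plan are orthogonal, so $\sum_t\E|v_t|^2\le D_K^2$. By Jensen's
inequality,
\begin{equation}\label{eq:upper}
\E\sum_{t=1}^TN(v_t)\le L\sum_{t=1}^T(\E|v_t|^2)^{\alpha/2}\le LD_K^\alpha\,T^\gamma .
\end{equation}
Suppose $\E N(\xi)>0$. Take independent steps distributed as $cT^{-1/2}\xi$ until the belief
leaves a small fixed ball around $\pi_0$. For small $c>0$ this is feasible, and by
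Kolmogorov's inequality the belief stays in the ball throughout with probability at least
$1/2$. The expected utility is then at least $\frac12c^\alpha T^\gamma\,\E N(\xi)$. Period
$T+1$ contributes a bounded amount. This proves (a).

For (b), let $n$ be a unit vector such that $\E N(\xi)\le0$ for all splits in $n^\perp$.
Lemma~\ref{lem:dual} and \eqref{eq:N} give $\ell\in n^\perp$ with
$N(v)\le\ell\cdot v+L|n\cdot v|^\alpha$ on $Z$. Every plan has a path with $n\cdot v_t\ge0$
for all $t$. On this path $\sum_t|n\cdot v_t|\le D_K$, so total utility is at most
$|\ell|D_K+LD_K^\alpha T^{1-\alpha}$. Now apply Proposition~\ref{prop:guar}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(c)}

Assume the hyperplane condition. Say that $\phi\in C^2(Z)$ \emph{touches $u$ from above}
(\emph{below}) at $x\in K$ if $u-\phi$ has a local maximum (minimum) at $x$ relative to $K$.
If $u$ is bounded, adding a constant and a multiple of $|\cdot-x|^4$ to $\phi$ makes this a
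strict global extremum with value $0$.

\begin{defn}\label{def:visc}
A \emph{subsolution} is a bounded upper semicontinuous $u:K\to\R$ such that, whenever $\phi$
touches $u$ from above at $x\in K$ and $D\phi(x)\ne0$,
\[
\gamma u(x)\le H(D\phi(x),D^2\phi(x)+\eta I)\quad\text{for all }\eta>0 .
\]
A \emph{supersolution} is a bounded lower semicontinuous $u:K\to\R$ such that, whenever $\phi$
touches $u$ from below at an interior point $x$,
\begin{itemize}
\item if $D\phi(x)\ne0$, then $\gamma u(x)\ge H(D\phi(x),D^2\phi(x))$;
\item if $D\phi(x)=0$, then $D^2\phi(x)\ne0$.
\end{itemize}
A function on the interior of $K$ is a \emph{solution} of \eqref{eq:pde} if it is the
restriction of a subsolution and also of a supersolution.
\end{defn}

Let $g_T=T^{-\gamma}G_T$. These functions are nonnegative and, by \eqref{eq:upper}, uniformly
bounded. Define
\[
\overline w(x)=\limsup_{T\to\infty,\ y\to x}g_T(y),\qquad
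\underline w(x)=\liminf_{T\to\infty,\ y\to x}g_T(y).
\]
They are upper and lower semicontinuous, respectively. We show that $\overline w$ is a
subsolution, that $\underline w$ is a supersolution, and that subsolutions lie below
supersolutions.

From \eqref{eq:dp} we have $G_T\ge G_{T-1}$ and, for a constant $C$ independent of $T$,
\begin{equation}\label{eq:qc}
G_{T+1}(x)\ge\min_iG_T(y_i)-C\quad\text{if $x$ is a convex combination of }y_1,\dots,y_m\in K.
\end{equation}

We also use a fact about sequences. \emph{A bounded sequence $(m_T)$ has a subsequence along
which $m_T\to\limsup m$ and $\liminf T(m_T-m_{T-1})\ge0$.} Otherwise there are $\eta>0$ and
$T_0$ such that every $T>T_0$ with $m_T>\limsup m-\eta$ has $m_{T-1}\ge m_T+\eta/T$. Iterating
backwards to $T_0$ from arbitrarily large such $T$ contradicts the divergence of $\sum1/T$.

\begin{lem}\label{lem:sub}
$\overline w$ is a subsolution.
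\end{lem}

\begin{proof}
Let $\overline w-\phi$ have a strict global maximum $0$ at $x$. Put $p=D\phi(x)\ne0$ and
$X=D^2\phi(x)$. Fix $\eta>0$. We may assume that $h=H(p,X+\eta I)$ is finite. Large symmetric
splits then show that $X+\eta I\le0$ on $p^\perp$, so $X$ is negative definite on $p^\perp$.
Lemma~\ref{lem:dual} gives $\ell$ with
\begin{equation}\label{eq:ell}
N(z)+\tfrac12z^\top Xz-\ell\cdot z\le h\qquad(z\in p^\perp).
\end{equation}

Let $m_T=\sup_K(g_T-\phi)$, so that $\limsup m_T=0$. Work along the subsequence supplied by the
fact above. Choose $x_T$ with $(g_T-\phi)(x_T)\ge m_T-T^{-2}$. Then $x_T\to x$ and
$g_T(x_T)\to\overline w(x)$. Put $\epsilon=(T-1)^{-1/2}$. Since $(T-1)^\gamma=\epsilon^{\alpha-2}$
and $T^\gamma-(T-1)^\gamma\sim\gamma\epsilon^\alpha$,
\begin{equation}\label{eq:time}
\begin{aligned}
G_T(x_T)&\ge\epsilon^{\alpha-2}\big(\phi(x_T)+m_{T-1}\big)
 +\epsilon^\alpha\big(\gamma\overline w(x)-o(1)\big),\\
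G_{T-1}&\le\epsilon^{\alpha-2}(\phi+m_{T-1})\quad\text{on }K.
\end{aligned}
\end{equation}
Take a split at $x_T$ that is within $T^{-2}$ of optimal in \eqref{eq:dp}. Let $p_T=D\phi(x_T)$.
The split has mean zero, so its support contains a point $v_T=\epsilon z_T$ with
\begin{equation}\label{eq:half}
\epsilon^{-1}p_T\cdot z_T\le-\ell\cdot z_T .
\end{equation}
By \eqref{eq:time},
\begin{equation}\label{eq:one}
N(z_T)+\epsilon^{-2}\big[\phi(x_T+v_T)-\phi(x_T)\big]\ge\gamma\overline w(x)-o(1).
\end{equation}

We claim that $v_T\to0$. Suppose instead that $v_T\to v\ne0$ along a subsequence. Then
$p\cdot v\le0$ by \eqref{eq:half}. Near-optimality gives
$G_T(x_T+v_T)\ge G_{T-1}(x_T+v_T)\ge G_T(x_T)-O(1)$. So by \eqref{eq:qc}, for $0\le s\le1$,
\[
\phi(x+sv)\ge\overline w(x+sv)\ge\overline w(x)=\phi(x).
\]
This fails for small $s>0$, because either $p\cdot v<0$, or $p\cdot v=0$ and $v^\top Xv<0$. The
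claim follows.

We can therefore expand \eqref{eq:one}:
\begin{equation}\label{eq:taylor}
N(z_T)+\epsilon^{-1}p_T\cdot z_T+\tfrac12z_T^\top Xz_T\ge\gamma\overline w(x)-o(1+|z_T|^2).
\end{equation}
Together, \eqref{eq:half} and \eqref{eq:taylor} give
$|p_T\cdot z_T|=O(\epsilon(1+|z_T|^2))$. This is $o(1+|z_T|)$ because $\epsilon z_T\to0$. They
also give
\[
N(z_T)-\ell\cdot z_T+\tfrac12z_T^\top Xz_T\ge\gamma\overline w(x)-o(1+|z_T|^2).
\]
If $|z_T|\to\infty$ along a subsequence, a limit point $e$ of $z_T/|z_T|$ satisfies $p\cdot e=0$
and $e^\top Xe\ge0$, which is impossible. Hence $z_T$ is bounded and has a limit point
$z\in p^\perp$. Passing to the limit and using \eqref{eq:ell} gives $\gamma\overline w(x)\le h$.
\end{proof}

The next lemma is the tilting argument described in the text.

\begin{lem}\label{lem:tilt}
Let $|q_j|\to\infty$ and $q_j/|q_j|\to n$. Let $\xi$ be a split with $n\cdot\xi=0$, and let $f$ be
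continuous. There are splits $\xi_j$ such that, at every realization, $\xi_j\to\xi$ and
$f(\xi_j)+q_j\cdot\xi_j\to\E f(\xi)$.
\end{lem}

\begin{proof}
For large $j$, put
\[
\xi_j=\xi+\frac{\E f(\xi)-f(\xi)-q_j\cdot\xi}{q_j\cdot n}\,n .
\]
The correction has mean zero and tends to zero, and $q_j\cdot\xi_j=\E f(\xi)-f(\xi)$.
\end{proof}

At critical points we need a bound that is uniform in the slope of the continuation value.

\begin{lem}\label{lem:pump}
For every $b>0$ there is $R<\infty$ with the following property. For every $q\in Z$, some split
satisfies $|\xi|\le R$ and $N(\xi)+q\cdot\xi\ge b$ surely.
\end{lem}

\begin{proof}
Fix $q$. The set $\{v:N(v)+q\cdot v>0\}$ is open. If its convex hull missed $0$, the set would lie
in an open half-space $\{n\cdot v>0\}$. Then $N(v)\le-q\cdot v$ on $n^\perp$, contrary to the
hyperplane condition. So some split has $N(\xi)+q\cdot\xi>0$ surely.

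Next, the property holds for some pair $b>0$, $R<\infty$. If not, choose $q_j$ for which it fails
with $b=1/j$ and $R=j$. If a subsequence converges to some $q$, the split just found for $q$ gives a
contradiction. Otherwise we may assume $|q_j|\to\infty$ and $q_j/|q_j|\to n$. Then the hyperplane
condition and Lemma~\ref{lem:tilt} with $f=N$ give a contradiction.

Finally, $N(s\xi)+q\cdot s\xi=s^\alpha[N(\xi)+s^{1-\alpha}q\cdot\xi]$. So the property for $(b,R)$
implies the property for $(s^\alpha b,sR)$, for every $s>0$.
\end{proof}

\begin{lem}\label{lem:super}
$\underline w$ is a supersolution, and it is positive on the interior of $K$.
\end{lem}

\begin{proof}
Let $\underline w-\phi$ have a strict global minimum $0$ at an interior point $x$. Let
$m_T=\inf_K(g_T-\phi)$. Apply the fact about sequences to $-m_T$, and choose near-minimizers
$x_T\to x$ as in Lemma~\ref{lem:sub}. Then \eqref{eq:time} holds with both inequalities reversed and
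$\underline w$ in place of $\overline w$. Put $f(z)=N(z)+\frac12z^\top D^2\phi(x)z$ and
$q_T=\epsilon^{-1}D\phi(x_T)$. For any uniformly bounded splits $\xi_T$, the split $\epsilon\xi_T$ is
feasible at $x_T$ for large $T$. So \eqref{eq:dp} and Taylor's formula give
\[
\min_{z\in\supp\xi_T}\big[f(z)+q_T\cdot z\big]\le\gamma\underline w(x)+o(1).
\]
If $D\phi(x)\ne0$, Lemma~\ref{lem:tilt} yields $\E f(\xi)\le\gamma\underline w(x)$ for every split
orthogonal to $D\phi(x)$. This is the required inequality. If $D\phi(x)=0$ and $D^2\phi(x)=0$, then
$f=N$, and Lemma~\ref{lem:pump} with $b>\gamma\underline w(x)$ gives a contradiction.

If $\underline w$ vanished at an interior point, $\phi=0$ would touch it from below there. We have
just excluded this.
\end{proof}

\begin{lem}\label{lem:comp}
If $u$ is a subsolution and $u_2$ is a supersolution, then $u\le u_2$ on the interior of $K$.
\end{lem}

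\begin{proof}
Fix an interior point and take it as the origin. For $0<s<1$, let $u_1(x)=s^\alpha u(x/s)$ on the set
$sK$, which lies in the interior of $K$. Rescaling splits shows that
$H(p,s^{2-\alpha}X)=s^{-\alpha}H(p,X)$, and $H$ depends on $p$ only through $p^\perp$. So $u_1$ is a
subsolution on $sK$. It suffices to prove $u_1\le u_2$ on $sK$, evaluate at $0$, and let
$s\uparrow1$. Suppose that $\sigma=\max_{sK}(u_1-u_2)>0$.

\emph{Step 1: doubling the variables.} For $0\le\delta\le1$, let
\[
\rho(x)=1+\delta|x|^2,\qquad\Phi(x,y)=k\,\frac{|x-y|^4}{\rho(x)^4}.
\]
Let $(x,y)$ maximize $u_1(x)-u_2(y)-\Phi(x,y)$ on $sK\times K$. Then $u_1(x)-u_2(y)\ge\sigma$, and
$\Phi(x,y)$ is bounded independently of $k$ and $\delta$. Fix $k$ so large that $y$ is interior for
every $\delta$ and every maximizer.

The function $-\Phi(x,\cdot)$ touches $u_2$ from below at $y$. If $x=y$, its gradient and Hessian both
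vanish there, which is not allowed. So $r=|x-y|>0$. By upper semicontinuity, the set of triples
$(\delta,x,y)$ in which $(x,y)$ is a maximizer for $\delta$ is compact. Hence $r$ and $\Phi(x,y)$ are
bounded away from zero, uniformly in $\delta$. Below, $\delta>0$ is small, and $c,C$ are positive
constants that do not depend on $\delta$.

\emph{Step 2: matching the tangent spaces.} Let $e=(x-y)/r$. At $(x,y)$,
\[
p:=D_x\Phi=\frac{4\Phi}{r}\Big(e-\frac r\rho D\rho\Big),\qquad q:=-D_y\Phi=\frac{4\Phi}r\,e .
\]
Both are nonzero for small $\delta$. For $\xi\perp p$, let $\zeta=\xi-(e\cdot\xi)e$ be its projection
onto $q^\perp$. Since $e\cdot\xi=(r/\rho)D\rho\cdot\xi$, we have $|\xi-\zeta|\le C\delta|\xi|$ and
\[
\Phi(x+t\xi,y+t\zeta)=\Phi(x,y)
\left(\frac{\rho+tD\rho\cdot\xi}{\rho+tD\rho\cdot\xi+\delta t^2|\xi|^2}\right)^4 .
\]
The second derivative at $t=0$ is
\begin{equation}\label{eq:strict}
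D^2\Phi[(\xi,\zeta),(\xi,\zeta)]=-8\delta\Phi|\xi|^2/\rho\le-4c\delta|\xi|^2 .
\end{equation}

\emph{Step 3: the theorem on sums.} Theorem 3.2 of Crandall, Ishii and Lions (1992), which applies to
maxima relative to locally compact sets, gives the following for each $\epsilon>0$. There are
symmetric $X,Y$ such that, for all $\xi,\zeta\in Z$,
\[
\xi^\top X\xi-\zeta^\top Y\zeta\le D^2\Phi[(\xi,\zeta),(\xi,\zeta)]+\epsilon(|\xi|^2+|\zeta|^2).
\]
There are functions touching $u_1$ from above at points $x_j\to x$, with gradients $p_j\to p$, Hessians
$X_j\to X$, and $u_1(x_j)\to u_1(x)$. There are also functions touching $u_2$ from below at points
$y_j\to y$, with gradients $q_j\to q$, Hessians $Y_j\to Y$, and $u_2(y_j)\to u_2(y)$.

Take $\epsilon=c\delta/2$. For $\xi\perp p_j$, let $\zeta$ now be its projection onto $q_j^\perp$. By
\eqref{eq:strict} and continuity, for all large $j$ and all such $\xi$,
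\[
|\xi-\zeta|\le2C\delta|\xi|,\qquad
\xi^\top(X_j+c\delta I)\xi-\zeta^\top Y_j\zeta\le-c\delta|\xi|^2 .
\]
The projection of a split is a split. So \eqref{eq:N} gives
\[
H(p_j,X_j+c\delta I)\le H(q_j,Y_j)+\omega(\delta),\qquad
\omega(\delta):=\sup_{t\ge0}\big[L(2C\delta t)^\alpha-\tfrac12c\delta t^2\big].
\]
By Definition~\ref{def:visc}, $\gamma u_1(x_j)\le\gamma u_2(y_j)+\omega(\delta)$. Letting $j\to\infty$
gives $\gamma\sigma\le\omega(\delta)$. But $\omega(\delta)$ is a constant times
$\delta^{\alpha/(2-\alpha)}$, so this fails for small $\delta$.
\end{proof}

\begin{proof}[Proof of (c)]
Lemmas~\ref{lem:sub}, \ref{lem:super} and \ref{lem:comp} give $\overline w=\underline w>0$ on the
interior of $K$. Call this function $w$. It is a solution, it is the limit of $g_T$, and it is the
only solution by Lemma~\ref{lem:comp}. Proposition~\ref{prop:guar} completes the proof. Note for later
use that every subsolution is at most $w$ on the interior of $K$.
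\end{proof}

\subsection{Proof of Corollary \ref{cor:surprise}}

\begin{proof}
The hyperplane condition holds exactly when $|\Theta|\ge3$. In that case, for $p\ne0$ let
$F(p,X)=\min\{-\frac12e^\top Xe:|e|=1,\ e\perp p\}$. The theorems in Section~1 of Larsson and Ruf
(2024) state that $\tau$ is continuous and quasiconcave on the simplex, positive in its interior, and a
viscosity solution of $F(D\tau,D^2\tau)=1$ with zero boundary condition in the viscosity sense. We use
the following consequences. If $\varphi$ touches $\tau$ from above at a point where $\tau>0$ and
$D\varphi\ne0$, then $F(D\varphi,D^2\varphi)\le1$. If $\varphi$ touches $\tau$ from below at an interior
point, then $D\varphi$ and $D^2\varphi$ are not both zero, and $F(D\varphi,D^2\varphi)\ge1$ when
$D\varphi\ne0$.

Normalize $\varphi=\tau>0$ at the touching point and put $\phi=\varphi^{\alpha/2}$ nearby. Symmetric
two-point splits attain the supremum in $H$, so
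\[
H(D\phi,D^2\phi)=\sup_{s\ge0}\Big[s^\alpha-\tfrac\alpha2\,\tau^{\alpha/2-1}F(D\varphi,D^2\varphi)\,s^2\Big].
\]
The right side is nonincreasing in $F$ and equals $\gamma\tau^{\alpha/2}$ when $F=1$. Where $\tau=0$, the
subsolution inequality holds because $H\ge0$. Hence $\tau^{\alpha/2}$ solves \eqref{eq:pde} and equals
$w$. For three states, Larsson and Ruf (2021) prove that $\max\tau=\sqrt3/(2\boldsymbol\pi)$. By symmetry
and quasiconcavity, the uniform belief attains this maximum.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ben}}

\begin{proof}[Proof of (a)]
Let $z\in\R^d$ have $\sum_kz_k\le0$. Let $a$ be the sum of its positive coordinates, of which there are
at most $d-1$. By concavity, they contribute at most $(d-1)^{1-\alpha}a^\alpha$ to $\sum_k\mu(z_k)$. By
subadditivity of $t\mapsto t^\alpha$, the negative coordinates contribute at most $-\lambda a^\alpha$. So
$\sum_k\mu(z_k)\le0$. Every split has a value $v$ with $\sum_k(Av)_k\le0$, and therefore $G_T=0$. Now use
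Proposition~\ref{prop:guar}. Babbling bounds $\Vb_T$ from below.
\end{proof}

From here on, assume $\lambda<(d-1)^{1-\alpha}$, so that $d\ge3$. Let $e_k\in\Theta$ be the state in which
only issue $k$ turns out well. Put $n=3$ if $\lambda=1$ and $n=d$ otherwise. The vectors
\[
v^k=\sum_{j=1}^n\delta_{e_j}-n\,\delta_{e_k}\qquad(k=1,\dots,n)
\]
sum to zero, and
\begin{equation}\label{eq:vk}
N(v^k)=c_*:=(n-1)-\lambda(n-1)^\alpha>0,\qquad N(-v^k)\le-c_* .
\end{equation}

We now build the closing phase. Let $U(\theta)=\beta\sum_k\theta_k$, where $\beta\in[1,\lambda]$ is chosen
below. Consider $m$-period plans from $\pi$ with at most $|\Theta|$ branches per message, possibly with
public lotteries, and followed by revelation of the state. Call $(\pi,r)$ \emph{$m$-attainable} if, in some
such plan,
\begin{itemize}
\item no type $\theta\in\Theta$ of benevolent sender can expect more than $U(\theta)+r$, whichever
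branches she chooses; and
\item every type $\theta\in\supp\pi$ expects exactly $U(\theta)+r$ from following the plan.
\end{itemize}
Two properties follow from the definition.
\begin{enumerate}
\item[(P1)] Suppose $\pi$ is a convex combination of at most $|\Theta|$ beliefs $\pi_i$, and every pair
$(\pi_i,r-N(\pi_i-\pi))$ is $m$-attainable. Then $(\pi,r)$ is $(m+1)$-attainable. In particular,
$m$-attainable pairs are $(m+1)$-attainable.
\item[(P2)] The pair $(\delta_\theta,-U(\theta))$ is $0$-attainable. Indeed, if $\theta'$ is above $\theta$
in $i$ coordinates and below it in $j$, then
$N(\delta_{\theta'}-\delta_\theta)=i-\lambda j\le\beta(i-j)=U(\theta')-U(\theta)$.
\end{enumerate}

\begin{lem}\label{lem:close}
There is $\beta\in[1,\lambda]$ with the following property. For every compact set $Q$ of full-support
beliefs, there is $m$ such that $(\pi,0)$ is $m$-attainable for all $\pi\in Q$. The plans use no public
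lottery if $\lambda=1$, and at most one on each path if $\lambda>1$.
\end{lem}

\begin{proof}
Consider a set $S\supseteq\{e_1,\dots,e_n\}$ of states and a nonempty, relatively open subset $O$ of the
relative interior of $\Delta(S)$. Call $O$ \emph{flexible} if, for each compact subset of $O\times\R$, all
pairs in it are $m$-attainable for a single $m$.

\emph{Step 1: one attainable level gives all levels.} Suppose every point of $O$ has a neighborhood in
$\Delta(S)$, an integer $m$ and a continuous function $r_0$ such that $(\pi,r_0(\pi))$ is $m$-attainable on
that neighborhood. We show that $O$ is flexible.

Take a closed ball of radius $2\rho$ in such a neighborhood. Let $\pi$ be within $\rho$ of its center, and
let $|r|\le b$. Along a plan from $\pi$, define the \emph{gap} as
\[
r-(\text{utility accumulated so far})-r_0(\text{current belief}).
\]
If the initial gap is positive, repeat the split with values $\epsilon v^k$ at most $j$ times, where
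$\epsilon=\rho/(j|v^1|)$. The belief stays in the ball. If a step would make the gap nonpositive, shorten
it so that the gap is exactly zero, and stop there. This is possible by continuity. By \eqref{eq:vk}, $j$
full steps accumulate utility $c_*j^{1-\alpha}(\rho/|v^1|)^\alpha$. For large $j$ this exceeds
$b+\max|r_0|$, so every path stops. If the initial gap is negative, argue in the same way with the values
$-\epsilon v^k$. By (P1), $(\pi,r)$ is $(j+m)$-attainable. A finite covering gives flexibility.

\emph{Step 2: adding a state.} Let $O$ be flexible and $\theta\in\Theta$. The set
\[
O'=\{(1-q)\pi'+q\delta_\theta:\ \pi'\in O,\ 0<q<1\}
\]
is a relatively open subset of the relative interior of $\Delta(S\cup\{\theta\})$. Locally we can choose
$\pi'$ as a continuous function of $\pi\in O'$: hold $q$ fixed if $\theta\in S$, and take $q=\pi(\theta)$
otherwise. Put $r_0(\pi)=N(\delta_\theta-\pi)-U(\theta)$, and split $\pi$ into $\delta_\theta$ and $\pi'$.
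The pair that (P1) requires at $\delta_\theta$ is attainable by (P2). The pair required at $\pi'$ is
attainable by flexibility, with a locally bounded number of periods. By Step~1, $O'$ is flexible.

Apply this once for each $\theta\in\Theta$. The resulting set contains all beliefs $(1-q)\pi'+q\nu$ with
$\pi'\in O$, $0<q<1$ and $\nu$ of full support. Every full-support belief has this form. So it remains to
find one flexible set.

\emph{Step 3: a flexible set when $\lambda=1$.} Take $\beta=1$ and $S=\{e_1,e_2,e_3\}$. Since $\mu$ is odd,
moving probability between two states of $S$ yields zero utility. Split $(a,b,c)\in\Delta(S)$ into
$(a+b,0,c)$ and $(0,a+b,c)$, and then split each of these into two point masses. By (P1) and (P2),
$(\pi,-1)$ is $2$-attainable for all $\pi\in\Delta(S)$. By Step~1, the relative interior of $\Delta(S)$ is
flexible.

\emph{Step 4: a flexible set when $\lambda>1$.} The expression $(R-1)^\alpha-\lambda(R^\alpha-1)$ is
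positive for $R$ just above $1$ and negative for large $R$. Let $R>1$ be a root. Then, for $z>0$,
\begin{equation}\label{eq:DH}
\mu(Rz-z)+\mu(-Rz)=\mu(-z).
\end{equation}
This is the indifference equation of Duraj and He. Let
$f(z)=\mu(1-z)-\mu(-z)=(1-z)^\alpha+\lambda z^\alpha$. We have $f(0)=1$, and $f$ is strictly increasing
near $0$. So we can choose $0<\bar x<1/R$ and $\beta$ with
\[
1<f(\bar x)<\beta<f(R\bar x)<\lambda .
\]
Write $\nu_y$ for the product measure with marginals $y\in[0,1]^d$. Let $\pi$ be close to
$\nu_{\bar x\one}$, and put $x=A\pi$. Choose $q_k\in(0,1)$ with $(1-q_k)f(x_k)+q_kf(Rx_k)=\beta$. A public
lottery draws a set $J$ of issues that contains $k$ with probability $q_k$. The sender then announces new
marginals $y$, with $y_k\in\{0,Rx_k\}$ for $k\in J$ and $y_k=x_k$ for $k\notin J$.

These at most $2^d$ announcements come from a split of $\pi$. Indeed, $\nu_x=\sum_yP(y)\nu_y$, where under
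$P$ the coordinates in $J$ are independent and equal $Rx_k$ with probability $1/R$. For the largest
announcement $y^*$, the measure $\nu_{y^*}$ has full support. Replace it by
$\nu_{y^*}+(\pi-\nu_x)/P(y^*)$. This has the same marginals, and it is a probability measure when $\pi$ is
close enough to $\nu_{\bar x\one}$. The posteriors now average to $\pi$.

Consider type $\theta$'s utility from issue $k$, including the final revelation. If $k\notin J$, it is
$\mu(-x_k)+\theta_kf(x_k)$. If $k\in J$ and $y_k=Rx_k$, it is $\mu(-x_k)+\theta_kf(Rx_k)$, by
\eqref{eq:DH}. If $k\in J$ and $y_k=0$, it is $\mu(-x_k)+\theta_k$. Since $f(Rx_k)>1$, an announcement is
optimal for $\theta$ whenever $y_k=0$ occurs only where $\theta_k=0$. This holds for every announcement
whose posterior gives $\theta$ positive probability. Averaging over $J$, type $\theta$'s optimal payoff is
$U(\theta)+\sum_k\mu(-x_k)$. So $(\pi,\sum_k\mu(-x_k))$ is $1$-attainable on an open set, which is flexible
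by Step~1.

The only public lottery is the one in Step~4, and no path meets it twice.
\end{proof}

\begin{proof}[Proof of (b)]
We first check the hyperplane condition. The set $\{z:\sum_k\mu(z_k)>0\}$ is path-connected, because any two
of its points are joined to their coordinatewise maximum by segments inside it. The linear map
$A:Z\to\R^d$ is onto, so $\{N>0\}$ is path-connected too. It contains the $v^k$, which sum to zero. Hence,
for each $p\ne0$, it contains a point $v$ with $p\cdot v=0$. Consider the split that equals $v$ with
probability $1-q$ and $-(1-q)v/q$ with probability $q$. Its expected utility is
$(1-q)N(v)+q^{1-\alpha}(1-q)^\alpha N(-v)$, which is positive for small $q$.

Proposition~\ref{prop:guar} and Theorem~\ref{thm:main} now give $\limsup T^{-\gamma}\Vb_T\le w(\pi_0)$. For
the lower bound, fix $0<s<1$. Let $m$ be given by Lemma~\ref{lem:close} for
$Q=(1-s)\pi_0+s\Delta(\Theta)$. As in the proof of Proposition~\ref{prop:guar}, take a pruned
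$(T-m)$-period plan in which every path pays the same amount $g\ge G_{T-m}(\pi_0)-1$. Shrink it toward
$\pi_0$ by the factor $s$. It now stays in $Q$, and every path pays $s^\alpha g$. At each final belief
$\pi$, append a plan that attains $(\pi,0)$.

Type $\theta$ gets at most $s^\alpha g+U(\theta)$ from any strategy, and exactly this amount from following
the plan. So we have an equilibrium, and $\liminf T^{-\gamma}\Vb_T\ge s^\alpha w(\pi_0)$. Let $s\uparrow1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:many}}

\begin{proof}
For $\kappa>0$, let $h(\kappa)=\sup\E[\mu(\xi)-\frac\kappa2\xi^2]$ over scalar splits. This is finite. It is
positive, because the skewed split in the previous proof has $\E\mu(\xi)>0$ and can be scaled down.
Rescaling by $\kappa^{-1/(2-\alpha)}$ gives $h(\kappa)=h(1)\kappa^{-\alpha/(2-\alpha)}$. Consider the equation
\begin{equation}\label{eq:ode}
\gamma u=h(-u''),\qquad\text{that is,}\qquad u''=-c\,u^{-(2-\alpha)/\alpha}
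\end{equation}
for a constant $c>0$. The solution with $u(\frac12)=1$ and $u'(\frac12)=0$ is symmetric and has $u''\le-c$,
so it falls to zero at a finite distance on each side. The equation is preserved by the map from $u$ to
$u_s(x)=s^\alpha u(\frac12+(x-\frac12)/s)$. We may therefore take $u$ to be a positive solution on $(0,1)$,
continuous on $[0,1]$, with $u(0)=u(1)=0$.

\emph{Step 1: $\limsup_TT^{-\gamma}\Vc_T\le d\,u(x_0)$.} Fix $s>1$. On $[0,1]$, the function $-u_s''$ is
continuous and at least some $\kappa_0>0$. By Lemma~\ref{lem:dual} and rescaling, there is a bounded function
$\ell$ such that $\mu(z)+\frac12u_s''(x)z^2-\ell(x)z\le\gamma u_s(x)$ for all $z$. Consequently, as
$\epsilon\to0$,
\[
\mu(z)+\epsilon^{-2}\big[u_s(x+\epsilon z)-u_s(x)-\epsilon zu_s'(x)\big]-\ell(x)z\le\gamma u_s(x)+o(1),
\]
uniformly over $x$ and $x+\epsilon z$ in $[0,1]$. For bounded $z$ this is Taylor's formula. For large $|z|$
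the left side is at most $\mu(z)-\ell(x)z-\frac12\kappa_0z^2<0$. Put $\epsilon=(t-1)^{-1/2}$, multiply by
$\epsilon^\alpha$ and take expectations. Uniformly over $x$ and feasible scalar splits $\xi$,
\[
\E\big[\mu(\xi)+(t-1)^\gamma u_s(x+\xi)\big]\le t^\gamma u_s(x)+o(t^{\gamma-1}).
\]
Each issue's success probability is a martingale. Summing over periods bounds its expected contribution by
$T^\gamma u_s(x_0)+o(T^\gamma)$. Add over issues and let $s\downarrow1$.

\emph{Step 2: two linear constraints cost little.} Let $\xi$ have independent coordinates that are scalar
splits bounded by $B$, and that vanish outside a set $J$ of issues. Let $\Pi$ be the orthogonal projection onto
a subspace of $\R^J$ of dimension at most two, and put $\zeta=\xi-\Pi\xi$. Then $\zeta$ is a split and
$\E|\Pi\xi|^2\le2B^2$. Use the H\"older continuity of $\mu$, the inequality
$\sum_k|z_k|^\alpha\le d^\gamma|z|^\alpha$, and the bound $|\xi+\zeta|\le2B\sqrt d$. They give
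\begin{equation}\label{eq:proj}
\E\sum_k|\mu(\zeta_k)-\mu(\xi_k)|\le Cd^\gamma,\qquad
\E\sum_k|\zeta_k^2-\xi_k^2|\le C\sqrt d\le Cd^\gamma,
\end{equation}
where $C$ depends only on $B$, $\alpha$ and $\lambda$.

For an integer $0<j<d$, let $K_j=\{x\in[0,1]^d:\sum_kx_k=j\}$. Its space of increments is $\one^\perp$, on
which we use the news utility $\sum_k\mu(z_k)$. Let $G^j_T$ be the corresponding guarantee. Apply
\eqref{eq:proj} to identically distributed coordinates with $\E\mu(\xi_k)>0$ and to the span of $\one$ and $p$.
Since $\gamma<1$, the hyperplane condition holds on $\one^\perp$ for large $d$.

\emph{Step 3: a subsolution on $K_j$.} Fix a small $\eta>0$. Choose a convex $C^2$ function $\chi$ with
$0\le\chi'\le1$ and $(t-2\eta)^+\le\chi(t)\le(t-\eta)^+$. Then $\tilde u=\chi\circ u$ is $C^2$ on $[0,1]$,
vanishes near the endpoints, and satisfies $\tilde u''\ge u''$ on $(0,1)$. Take a split whose value in the
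problem defining $h(1)$ is at least $(1-\eta/\max u)h(1)$. Scale it by $(-u''(x))^{-1/(2-\alpha)}$, which is
bounded in $x$. By \eqref{eq:ode}, whenever $\tilde u(x)>0$ we obtain a split $\xi^x$, bounded by a constant
$B$, with
\begin{equation}\label{eq:scalar}
\E\big[\mu(\xi^x)+\tfrac12\tilde u''(x)(\xi^x)^2\big]\ge\gamma(u(x)-\eta)\ge\gamma\tilde u(x).
\end{equation}

We claim that $\psi(x)=\sum_k\tilde u(x_k)-C'd^\gamma$ is a subsolution on $K_j$, for a constant $C'$ independent
of $d$ and $j$. Let $\phi$ touch $\psi$ from above at $x$, and let $J=\{k:\tilde u(x_k)>0\}$. Small moves in
$\R^J\cap\one^\perp$ stay in $K_j$, so $D^2\phi(x)\ge D^2\psi(x)$ on that subspace. Take independent coordinates
$\xi^{x_k}$ for $k\in J$. Let $\Pi$ project onto the span of the restrictions of $\one$ and $D\phi(x)$ to $J$.
Then $\zeta$ lies in $\R^J\cap\one^\perp$ and is orthogonal to $D\phi(x)$. By \eqref{eq:proj} and
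\eqref{eq:scalar},
\[
H(D\phi(x),D^2\phi(x))\ge\E\sum_{k\in J}\big[\mu(\zeta_k)+\tfrac12\tilde u''(x_k)\zeta_k^2\big]
\ge\gamma\sum_k\tilde u(x_k)-\gamma C'd^\gamma
\]
for a suitable $C'$. This proves the claim. The proof of Theorem~\ref{thm:main}(c), applied to $K_j$, now gives
\begin{equation}\label{eq:slice}
\lim_{T\to\infty}T^{-\gamma}G_T^j\big(\tfrac jd\one\big)\ge d\,\tilde u(j/d)-C'd^\gamma .
\end{equation}

\emph{Step 4: from marginals to beliefs.} The vertices of $K_j$ are the states with exactly $j$ successes. Take a
plan in $K_j$ that starts at $\frac jd\one$. Assign to each final node a belief on these states with the right
marginals, and to each earlier node the expectation of its successors' beliefs. This is a plan in
$\Delta(\Theta)$ with the same guarantee. Permuting the issues preserves the guarantee. The average of the
permuted initial beliefs is uniform on the states with $j$ successes, which is the prior conditional on $j$
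successes.

Let $\nu$ be the prior conditional on $|\frac1d\sum_k\theta_k-x_0|\le\eta$, and let $s_d$ be the probability of
this event. By the law of large numbers, $s_d\to1$. By the previous paragraph and \eqref{eq:qc},
\[
G_{T+1}(\nu)\ge\min_{j:\,|j/d-x_0|\le\eta}G^j_T\big(\tfrac jd\one\big)-O(1)\qquad\text{as }T\to\infty .
\]
Write $\pi_0=s_d\nu+(1-s_d)\nu'$. The map $\pi\mapsto s_d\pi+(1-s_d)\nu'$ takes plans from $\nu$ to plans from
$\pi_0$, so $G_T(\pi_0)\ge s_d^\alpha G_T(\nu)$. For large $d$, Theorem~\ref{thm:ben}(b) applies, and
$T^{-\gamma}\Vb_T$ has the same limit as $T^{-\gamma}G_T(\pi_0)$. With \eqref{eq:slice}, we obtain
\[
\liminf_{d\to\infty}\ \frac1d\lim_{T\to\infty}T^{-\gamma}\Vb_T\ \ge\ \min_{|x-x_0|\le\eta}u(x)-2\eta .
\]
Let $\eta\downarrow0$. The theorem follows from Step~1 and the inequality $\Vb_T\le\Vc_T$.
\end{proof}

\end{document}
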